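\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setup}[theorem]{Set-up}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}

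\begin{document}

\title[Deforming covers of complete intersections]{Sharp criteria for deforming finite covers of complete intersections to embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi:X\to\PP^N$ be a cover of degree $n$ of a complete intersection $Y$ of dimension $m\ge3$, with $X$ and $Y$ smooth. Using ropes, Bangere, Gallego, Mukherjee and Raychaudhury deformed $\varphi$ to an embedding when $Y$ has $m+n-1$ equations of large degree, and to a birational morphism when it has $\lfloor n/2\rfloor$. Under the same hypotheses we show that $m+1$ and $1$ suffice, and that these numbers are optimal for every $n$. Under a stronger vanishing, valid for all abelian and simple dihedral covers, we prove that $\varphi$ deforms to an embedding if and only if a deformation of the cover embeds in the normal bundle of its target. For weighted complete intersections we give the answer in closed form. Finally, for $N\le 2m-2$ we determine all Galois covers that deform to embeddings, and show that the resulting subvarieties are complete intersections. Our results answer three questions of the above authors.
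\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with deciding when a finite cover of a complete intersection can be deformed to an embedding. Let $Y\subset\PP^N$ be a smooth complete intersection of dimension $m\ge3$ and multidegree $(d_1,\dots,d_r)$. Let $\pi:X\to Y$ be a cover of degree $n$ with $X$ smooth, and let $\varphi:X\to\PP^N$ be the composite. Bangere, Gallego, Mukherjee and Raychaudhury \cite{BGMR} assume that the trace zero module of $\pi$ is $\bigoplus\cO_Y(-k_j)$, with $k_1\le\dots\le k_{n-1}$, and that $H^1(\cN_\pi)=0$. Their main theorem \cite[Theorem 3.7]{BGMR} shows that a general deformation of $\varphi$ is an embedding if
\begin{itemize}
\item[(a)] $(k_1,\dots,k_{n-1})$ is a sublist of $(d_1,\dots,d_r)$, or
\item[(b)] at least $m+n-1$ of the $d_i$ are $\ge k_{n-1}$.
\end{itemize}
The proof rests on work of Gallego, Gonz\'alez and Purnaprajna \cite{GGP1,GGP2}. It requires the first order displacement of $\varphi$, together with $1$, to generate $\pi_*\cO_X$ as a \emph{module}, so that the embedded varieties degenerate to a rope. Our starting point is that generating it as an \emph{algebra} is enough. This leads to conditions that are also necessary, as we now explain.

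\smallskip
\noindent{\bf Optimal numerical conditions.} Let $a\le k_{n-1}$ be the largest degree in a minimal set of algebra generators of the cover. Under the hypotheses of \cite{BGMR}, Theorem~\ref{main} gives the following sufficient conditions.
\begin{center}\small
\begin{tabular}{l|l|l}
\hline
General deformation & \cite[Theorems 3.5, 3.7]{BGMR} & Theorem~\ref{main}\\
\hline\hline
birational & $\lfloor n/2\rfloor$ of the $d_i$ are $\ge k_{n-1}$ & one of the $d_i$ is $\ge a$\\
\hline
embedding & $m+n-1$ of the $d_i$ are $\ge k_{n-1}$ & $m+1$ of the $d_i$ are $\ge a$\\
\hline
embedding & the $d_i$ include the degrees & the $d_i$ include the degrees\\
& of the module generators & of the algebra generators\\
\hline
\end{tabular}
\end{center}
The numbers $1$ and $m+1$ are optimal for all $m$ and $n$ (Remark~\ref{optimal}). Many of the new cases cannot be reached through ropes, because the required ropes do not exist (Remark~\ref{ropes}). If only the $d_i>3k_{n-1}$ are counted, the hypothesis $H^1(\cN_\pi)=0$ is not needed to produce such a deformation.

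\smallskip
\noindent{\bf A necessary and sufficient condition.} Suppose that $H^1$ also vanishes for the negative twists of $\cN_\pi$. This holds for abelian and simple dihedral covers, the two classes for which \cite{BGMR} verifies its hypotheses. We prove in Theorem~\ref{iff} that \emph{$\varphi$ deforms to an embedding if and only if $\pi$ deforms to a cover $X'\to Y'$ that embeds, over $Y'$, in the total space of the normal bundle of $Y'$}. The same theorem determines the degree of a general deformation of $\varphi$ and the dimensions of all its multiple point loci.

\smallskip
\noindent{\bf Closed formulas.} Simple cyclic covers, their iterations and simple dihedral covers are weighted complete intersections over $Y$. For all covers of this type, Theorem~\ref{wci} computes from the $d_i$ and $k_j$ the degree of a general deformation and the dimension of the locus where it is not an embedding. Theorem~\ref{abelian} computes the degree for every abelian cover. In Section~\ref{secapp} we answer Questions 12.1, 12.2 and 12.3 of \cite{BGMR}.

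\smallskip
\noindent{\bf Galois covers and Hartshorne's conjecture.} It is left open in \cite{BGMR} whether deformations of Galois covers can give non--complete intersections in the range of Hartshorne's conjecture. They cannot. For $N\le 2m-2$, and with no hypothesis on the group or on cohomology, Theorem~\ref{galois} determines the Galois covers that deform to embeddings and shows that the images are complete intersections. For abelian groups the result holds for $N\le 2m-1$, and it fails for $N=2m$.

\smallskip
\noindent{\bf Related work.} The degeneration of hypersurfaces to cyclic covers goes back at least to Mori \cite{Mori}. In codimension one, and for $K_X$ ample, Catanese and Lee \cite{CL} characterized the morphisms that deform to embeddings. Their iterated covers are the prototype for Section~\ref{secwci}, and a version of their construction appears in \cite[Proposition 5.4]{BGMR}. We also use the deformation to the normal cone \cite{Ful}, Mond's double point space \cite{Mond}, and an idea of Hochster--Eagon and Avramov on reflection groups \cite{HE,Av}.

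\smallskip
\noindent{\bf Organization.} Section~\ref{secprelim} fixes the notation. Section~\ref{secmain} contains the general criteria. Sections~\ref{secwci} and~\ref{secgalois} treat weighted complete intersections and Galois covers, and Section~\ref{secapp} specializes to cyclic and dihedral covers. Section~\ref{secopen} states what we have not been able to prove.

\section{Preliminaries}\label{secprelim}

The ground field is $\CC$, and $\dim\emptyset=-1$.

\begin{setup}\label{setup}
Let $S=\CC[x_0,\dots,x_N]$. Let $Y\subset\PP^N$ be a smooth complete intersection of dimension $m=N-r\ge3$, with equations $f_1,\dots,f_r$ of degrees $2\le d_1\le\dots\le d_r$. Write $\cI$ for its ideal sheaf, $\cN=\bigoplus\cO_Y(d_i)$ for its normal bundle, and $A=S/(f_1,\dots,f_r)$. Let $\pi:X\to Y$ be finite of degree $n\ge2$, with $X$ smooth and irreducible, and let $\varphi:X\to\PP^N$ be the composite. Put
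\[
L=\varphi^*\cO(1),\qquad R=\bigoplus_jH^0(L^j),\qquad \pi_*\cO_X=\cO_Y\oplus\cE,\qquad \cN_\pi=\pi^*T_Y/T_X.
\]
The following conditions are assumed only where stated.
\begin{itemize}
\item[(S)] $\cE=\bigoplus_{j=1}^{n-1}\cO_Y(-k_j)$, with $1\le k_1\le\dots\le k_{n-1}$.
\item[(V)] $H^1(\cN_\pi)=0$.
\item[(V$^+$)] $H^1(\cN_\pi\otimes L^{-j})=0$ for all $j\ge0$.
\end{itemize}
\end{setup}

Conditions (S) and (V) are those of \cite[Set-up 3.1]{BGMR}. Under (S), the $A$-module $R$ is free, with a basis in degrees $0,k_1,\dots,k_{n-1}$, and $H^1(L^j)=H^2(L^j)=0$ for all $j$.

\begin{remark}
Abelian covers satisfy (S) and (V$^+$). Indeed, $\pi_*\cO_X$ is a sum of line bundles and $\Pic Y=\ZZ\cO_Y(1)$. By \cite[Corollary 4.1]{Pa}, $\pi_*\cN_\pi$ is a sum of sheaves $\cO_D(j)$ with $D$ a divisor on $Y$. Such a $D$ is a complete intersection of dimension at least $2$, so $H^1(\cO_D(j))=0$ for all $j$.
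\end{remark}

\begin{definition}
For a finite morphism $\psi$ and $\kappa\ge1$, let $\Sigma_\kappa(\psi)$ be the set of points of the source lying on a fiber of length at least $\kappa$. Put $\sigma_\kappa(\psi)=\dim\Sigma_\kappa(\psi)$.
\end{definition}

The set $\Sigma_\kappa(\psi)$ is closed and commutes with base change. Hence $\sigma_\kappa$ is upper semicontinuous in families of finite morphisms with proper source. The morphism $\psi$ is an embedding if and only if $\sigma_2(\psi)=-1$. If the source is a variety of dimension $m$, the degree of $\psi$ onto its image is the largest $\kappa$ with $\sigma_\kappa(\psi)=m$.

Deformations are taken over irreducible pointed varieties, which we shrink freely around the base point. We say that $\varphi$ \emph{deforms to an embedding} if the general member of some deformation is an embedding. In a \emph{deformation of $\pi$}, the target may move among the smooth complete intersections of the same multidegree in $\PP^N$.

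\begin{definition}
A section $\nu\in H^0(\pi^*\cN)=\bigoplus R_{d_i}$ is the same as a morphism $\pi_\nu:X\to\Tot(\cN)$ over $Y$. Let $\Phi:\mathcal X\to\PP^N$ be a deformation of $\varphi$ over a smooth curve $(T,0)$ with local parameter $t$. Its \emph{normal part} is the section $\nu$ given by the map $\cI/\cI^2\to\pi_*\cO_X$, $f\mapsto(\Phi^*f/t)|_X$.
\end{definition}

We say that sections $y_l\in R_{a_l}$, $1\le l\le p$, of positive degrees \emph{generate the cover} if they embed $X$ in
\[
V=\Tot\Big(\bigoplus_l\cO_{\PP^N}(a_l)\Big).
\]
Homogeneous generators of the $A$-algebra $R$ have this property. Write $V_Z=V\times_{\PP^N}Z$. There are exact sequences
\begin{gather}
0\to\bigoplus L^{a_l}\to\cN_{X/V_Y}\to\cN_\pi\to0,\label{seq1}\\
0\to\cN_{X/V_Y}\to\cN_{X/V}\to\pi^*\cN\to0.\label{seq2}
\end{gather}
Under (S), the first one gives
\begin{equation}\label{h1}
H^1(\cN_{X/V_Y}\otimes L^j)\cong H^1(\cN_\pi\otimes L^j)\quad\text{for all }j.
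\end{equation}
The next lemma is a form of \cite[Lemma 3.3]{BGMR}.

\begin{lemma}\label{hilb}
Assume {\rm(S)} and {\rm(V)}. Then $[X]$ has a smooth irreducible neighborhood $\cM$ in the Hilbert scheme of projective subschemes of $V$, parametrizing smooth varieties finite over $\PP^N$. Every deformation of $\varphi$ is pulled back from $\cM$ near its base point. Every $\nu\in H^0(\pi^*\cN)$ is the normal part of a deformation of $\varphi$.
\end{lemma}

\begin{proof}
By \eqref{seq2} and \eqref{h1}, $H^1(\cN_{X/V})=0$ and $H^0(\cN_{X/V})\to H^0(\pi^*\cN)$ is onto. Since $V$ is affine over $\PP^N$, this proves the first and last assertions. Since $H^1(L^{a_l})=0$, the $y_l$ extend to any deformation of $\varphi$, and they still embed the nearby fibers in $V$.
\end{proof}

The \emph{general deformation} $\varphi'$ of $\varphi$ is the morphism given by a general point of $\cM$. By the lemma, $\sigma_\kappa(\varphi')$ is the least value that $\sigma_\kappa$ takes on the general member of any deformation. So it does not depend on the $y_l$, and it is also the general value on the semiuniversal deformation used in \cite{BGMR}.

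\section{Deformation theory of finite covers through the normal bundle}\label{secmain}

We first show that a deformation of $\varphi$ is at least as close to being an embedding as its normal part. In this proposition $Y$ may be any smooth subvariety of $\PP^N$.

\begin{proposition}\label{cone}
Let $\Phi$ be a deformation of $\varphi$ over a smooth curve, with normal part $\nu$. Then $\sigma_\kappa(\Phi_t)\le\sigma_\kappa(\pi_\nu)$ for all $\kappa$ and general $t$.
\end{proposition}

\begin{proof}
Shrink $T$ so that $t$ is regular and vanishes only at $0$, and $\mathcal X\to\PP^N\times T$ is finite. Let
\[
\mathcal Z=\Spec_{\PP^N\times T}\cO_{\PP^N\times T}[t^{-1}\cI]
\]
be the deformation to the normal cone \cite[Chapter 5]{Ful}. Its fiber over $0$ is $\Tot(\cN)$ and its other fibers are $\PP^N$. We have $\cI\cO_{\mathcal X}\subset t\cO_{\mathcal X}$, and $t$ is not a zero divisor on $\mathcal X$. Hence $\mathcal X\to\PP^N\times T$ lifts to a morphism $\Psi:\mathcal X\to\mathcal Z$, which is finite. By construction $\Psi_0=\pi_\nu$, and $\Psi_t=\Phi_t$ for $t\ne0$. The result follows by semicontinuity.
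\end{proof}

Fix generators $y_1,\dots,y_p$ of the cover and a subset $J\subset\{1,\dots,r\}$. Call an integer \emph{unmatched} if it occurs more often in the list $(a_l)$ than in the list $(d_i)_{i\in J}$. Let $q(J)$ be the number of $i\in J$ such that $d_i$ is at least the largest unmatched integer. If no integer is unmatched, put $q(J)=\infty$.

\begin{lemma}\label{generic}
There is $\nu=(\nu_i)\in\bigoplus R_{d_i}$, with $\nu_i=0$ for $i\notin J$, such that $\sigma_2(\pi_\nu)\le\max\{m-q(J),-1\}$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the disjoint union of $(X\times_YX)\setminus\Delta$ and the set of tangent directions $(P,[v])$ of $X$ with $d\pi(v)=0$. We claim that $\dim\mathcal P\le m$. This is clear for the first part. Suppose $\ker d\pi$ has constant dimension $j\ge1$ on an irreducible locally closed set $W\subset X$. Since $\pi|_W$ is generically an immersion, $\dim W\le m-j$. So the second part has dimension at most $m-1$.

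Let $\xi\in\mathcal P$ lie over $b\in Y$, and trivialize $\cO_Y(1)$ near $b$. For homogeneous $g\in R$ put $\delta_\xi(g)=g(P)-g(P')$ if $\xi=(P,P')$, and $\delta_\xi(g)=dg(v)$ if $\xi=(P,[v])$. Then $\delta_\xi(cg)=c(b)\delta_\xi(g)$ for homogeneous $c\in A$. Call $\xi$ \emph{contracted} if $\delta_\xi(\nu_i)=0$ for all $i$. The set $\Sigma_2(\pi_\nu)$ is the image of the set of contracted $\xi$.

For $i\in J$ take $\nu_i=\sum_lc_{il}y_l$, with $c_{il}\in A_{d_i-a_l}$ general. As the $y_l$ generate the cover, some $\delta_\xi(y_l)$ is nonzero for each $\xi$. Let $\mathcal P_a$ be the locally closed set of $\xi$ for which $a$ is the least degree of such a $y_l$.

Suppose $a$ is not unmatched. The constant matrix $(c_{il})_{d_i=a_l=a}$ is then injective. For $\xi\in\mathcal P_a$ and $i\in J$ with $d_i=a$ we have $\delta_\xi(\nu_i)=\sum_{a_l=a}c_{il}\delta_\xi(y_l)$. So no point of $\mathcal P_a$ is contracted.

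Suppose $a$ is unmatched, and fix $\xi\in\mathcal P_a$. For each $i\in J$ with $d_i\ge a$, the equation $\delta_\xi(\nu_i)=0$ is a nontrivial linear condition on $(c_{il})_l$. There are at least $q(J)$ such conditions, and they involve disjoint sets of coefficients. So for general coefficients the contracted points of $\mathcal P_a$ form a set that is empty or has dimension at most $m-q(J)$.
\end{proof}

\begin{theorem}\label{main}
In Set-up~\ref{setup} assume {\rm(S)}. Suppose the cover is generated in degrees $a_1\le\dots\le a_p$; one may always take the degrees $k_1,\dots,k_{n-1}$.
\begin{enumerate}
\item Assume {\rm(V)} and let $q=q(\{1,\dots,r\})$. Then $\sigma_2(\varphi')\le\max\{m-q,-1\}$. In particular:
\begin{itemize}
\item[(i)] $\varphi'$ is birational onto its image if $d_r\ge a_p$;
\item[(ii)] $\varphi'$ is an embedding if at least $m+1$ of the $d_i$ are $\ge a_p$;
\item[(iii)] $\varphi'$ is an embedding if $(a_1,\dots,a_p)$ is a sublist of $(d_1,\dots,d_r)$.
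\end{itemize}
\item Let $J=\{i:d_i>3k_{n-1}\}$. Even without {\rm(V)}, there is a deformation $\Phi$ of $\varphi$ over a smooth curve with $\sigma_2(\Phi_t)\le\max\{m-q(J),-1\}$ for general $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Lemmas~\ref{generic} and~\ref{hilb} and Proposition~\ref{cone}.

For (2), let $A^*=S/(f_i:i\notin J)$. The map $A^*\to A$ is bijective in degrees $\le3k_{n-1}$. The structure constants of $R$ in a homogeneous basis have degree $\le2k_{n-1}$, and the identities expressing associativity have degree $\le3k_{n-1}$. So the same constants define a graded algebra $R^*$, free over $A^*$, with $R^*\otimes_{A^*}A=R$. The $f_i$ with $i\in J$ form a regular sequence on $R^*$.

Take $\nu$ as in Lemma~\ref{generic} and lift the $\nu_i$ to $R^*$. The equations $f_i=t\nu_i$, $i\in J$, define a subscheme of $\Proj R^*\times\mathbb A^1$ that is flat along its central fiber $X$. It is therefore smooth over a neighborhood of $0$. It gives a deformation of $\varphi$ with normal part $\nu$, and Proposition~\ref{cone} applies.
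\end{proof}

\begin{remark}\label{ropes}
If condition (a) of the introduction fails and $r<m+n-1$, there is no embedded rope on $Y$ with conormal bundle $\cE$. Such a rope would give a surjection $\cN^*\to\cE$. After splitting off the summands that map isomorphically, we would be left with a nonempty matrix over $A$ whose entries vanish at the vertex and whose maximal minors vanish nowhere else. The bound on the height of an ideal of maximal minors would give $m+1\le r-n+2$.
\end{remark}

We now prove the converse of Proposition~\ref{cone}. It is necessary to deform the cover first; see Example~\ref{octic}.

\begin{theorem}\label{iff}
In Set-up~\ref{setup} assume {\rm(S)} and {\rm(V)}.
\begin{enumerate}
\item Let $\pi':X'\to Y'$ be the general member of any deformation of $\pi$, and let $\nu'\in H^0(\pi'^*\cN_{Y'/\PP^N})$. Then $\sigma_\kappa(\varphi')\le\sigma_\kappa(\pi'_{\nu'})$ for all $\kappa$.
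\item If {\rm(V$^+$)} holds, there is a deformation of $\pi$ for which equality holds for all $\kappa$ and general $\nu'$.
\end{enumerate}
Thus, under {\rm(V$^+$)}, $\varphi$ deforms to an embedding if and only if the general member $X'\to Y'$ of some deformation of $\pi$ embeds in $\Tot(\cN_{Y'/\PP^N})$ over $Y'$. The same holds for birational morphisms in place of embeddings.
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{hilb} we may regard $X'\subset V_{Y'}$ as a point of $\cM$. By semicontinuity $H^1(\cN_{X'/V_{Y'}})=0$. By \eqref{seq2} for $X'$, the section $\nu'$ is the normal part of a curve in $\cM$ through $[X']$. Now apply Proposition~\ref{cone} and semicontinuity on $\cM$.

(2) The idea is to extend the cover to a possibly singular cover of $\PP^N$. Choose a basis $y_0=1,y_1,\dots,y_{n-1}$ of $R$ over $A$, with $\deg y_j=k_j$ and $k_0=0$, and use $y_1,\dots,y_{n-1}$ to define $V$. Let $\widetilde R=\bigoplus Sy_j$ be the free graded $S$-module on this basis. Let $\cH$ be the affine scheme of commutative and associative multiplication tables with unit $y_0$,
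\[
y_iy_j=\sum_lc_{ij}^l\,y_l,\qquad c_{ij}^l\in S_{k_i+k_j-k_l}.
\]
A point $\mu\in\cH$ defines a subscheme $\widetilde X_\mu\subset V$, finite and flat over $\PP^N$.

\smallskip
\emph{Step 1. There is $\mu_0\in\cH$ with $\widetilde X_{\mu_0}\cap V_Y=X$. The scheme $\cH$ is smooth at $\mu_0$, and the restriction map $T_{\mu_0}\cH\to H^0(\cN_{X/V_Y})$ is onto.}

Let $Z\subset Z'$ be nilpotent thickenings of $Y$ over $\PP^N$. Suppose the ideal of $Z$ in $Z'$ has a finite filtration whose quotients are sums of sheaves $\cO_Y(-j)$ with $j\ge0$. Then the following holds.
\begin{itemize}
\item[$(*)$] Every closed subscheme of $V_Z$ that is flat over $Z$ and restricts to $X$ extends to a closed subscheme of $V_{Z'}$ flat over $Z'$.
\end{itemize}
Indeed, $X$ is flat over $Y$ and regularly embedded in $V_Y$, so extensions exist locally, by lifting equations. At each step of the filtration, the obstruction to gluing them lies in a sum of groups $H^1(\cN_{X/V_Y}\otimes L^{-j})$. These vanish by \eqref{h1} and (V$^+$).

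By Nakayama's lemma the $y_j$ remain a basis, so a subscheme of $V_Z$ as in $(*)$ is the same as a table with $c_{ij}^l\in H^0(\cO_Z(k_i+k_j-k_l))$ that lifts the table of $R$. Fix $e>3k_{n-1}$ and let $Y_e$ be defined by $\cI^e$. The ring $S/(f_1,\dots,f_r)^e$ is Cohen--Macaulay, so $H^0(\cO_{Y_e}(j))=S_j$ for $j\le3k_{n-1}$. Hence, for a local Artinian $\CC$-algebra $\Lambda$, the tables over $Y_e\times\Spec\Lambda$ are exactly the $\Lambda$-points of $\cH$.

Since $\cI^j/\cI^{j+1}=\operatorname{Sym}^j\cN^*$, we can apply $(*)$ three times. For $Y\subset Y_e$ it gives $\mu_0$. For $Y_e\times\Spec\Lambda\subset Y_e\times\Spec\Lambda'$, with $\Lambda'\to\Lambda$ a small extension, it gives smoothness. Finally, let $\mathbb D=\Spec\CC[t]/(t^2)$. An element of $H^0(\cN_{X/V_Y})$ is a table over $Y\times\mathbb D$. It glues with $\mu_0$ to a table over $Y_e\cup(Y\times\mathbb D)$, whose ideal in $Y_e\times\mathbb D$ is $t\cdot\cI/\cI^e$. Extending this table to $Y_e\times\mathbb D$ gives surjectivity.

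\smallskip
\emph{Step 2. The two families.} Replace $\cH$ by a smooth irreducible neighborhood of $\mu_0$. For $\mu\in\cH$ and $F=(F_i)\in\bigoplus\widetilde R_{d_i}$, put
\[
X_{\mu,F}=\{F_1=\dots=F_r=0\}\subset\widetilde X_\mu.
\]
As $f=(f_i)$ is a regular sequence on $\widetilde R$, these schemes form a smooth family near $(\mu_0,f)$, and we get a morphism to $\cM$. Its differential at $(\mu_0,f)$ is onto by \eqref{seq2}: varying $\mu$ gives all of $H^0(\cN_{X/V_Y})$, and varying $F$ gives all of the quotient $\bigoplus R_{d_i}$. So $X_{\mu,F}\to\PP^N$ is the general deformation $\varphi'$ when $(\mu,F)$ is general. The subfamily with $F=f'\in\bigoplus S_{d_i}$ is a deformation of $\pi$, with targets $Y'=\{f'=0\}$.

\smallskip
\emph{Step 3. Comparison.} Choose $(\mu,F)$ general, and then $f'$ general. Let $\pi':X_{\mu,f'}\to Y'$ be the cover, and let $\nu'$ be the restriction of $F$ to $X_{\mu,f'}$. The sections $F_i$ define a finite morphism
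\[
\psi:\widetilde X_\mu\to\Tot\Big(\bigoplus\cO_{\PP^N}(d_i)\Big).
\]
Its base change to the zero section is $\varphi'$, and its base change to $Y'$ is $\pi'_{\nu'}$. Therefore
\[
\Sigma_\kappa(\varphi')=\Sigma_\kappa(\psi)\cap\{F=0\},\qquad
\Sigma_\kappa(\pi'_{\nu'})=\Sigma_\kappa(\psi)\cap\{f'=0\}.
\]
The first set has dimension at least $\max\{\sigma_\kappa(\psi)-r,-1\}$, because the $F_i$ are sections of ample line bundles. The second has exactly this dimension, because $f'$ is general. So $\sigma_\kappa(\pi'_{\nu'})\le\sigma_\kappa(\varphi')$. By semicontinuity this remains true for general $\nu'$, and (1) gives the opposite inequality.
\end{proof}

\section{Covers of complete intersection type}\label{secwci}

\begin{definition}
The cover $\pi$ is \emph{of complete intersection type} if
\[
R\cong A[y_1,\dots,y_p]/(g_1,\dots,g_p),
\]
where $y_l$ has weight $a_l>0$ and $g_l$ is homogeneous of degree $b_l$.
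\end{definition}

Assume this throughout the section. As $R$ is finite over $A$, the forms $g_l(0,y)$ have only the trivial common zero. So they form a regular sequence, $R$ is free over $A$, and (S) holds with
\[
1+\sum t^{k_j}=\prod_l\frac{1-t^{b_l}}{1-t^{a_l}}.
\]
Also $\cN_{X/V_Y}=\bigoplus L^{b_l}$, so (V$^+$) holds by \eqref{h1}. Define integers $\epsilon_j$ and $q_a$, which depend only on the $d_i$ and $k_j$, by
\begin{equation}\label{eps}
\Big(1+\sum_{j=1}^{n-1}t^{k_j}\Big)\prod_{i=1}^r(1-t^{d_i})=\prod_{j\ge1}(1-t^j)^{\epsilon_j},\qquad q_a=\sum_{j\ge a}\epsilon_j.
\end{equation}

\begin{theorem}\label{wci}
Let $\pi$ be of complete intersection type. Put $q=\min\{q_a:\epsilon_a<0\}$, with $q=\infty$ if all $\epsilon_j\ge0$, and put $\alpha=\min\{a\ge1:q_a=0\}$.
\begin{enumerate}
\item $\sigma_2(\varphi')=\max\{m-q,-1\}$. So $\varphi$ deforms to an embedding if and only if $q\ge m+1$.
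\item The degree of $\varphi'$ onto its image is $\prod_{j\ge\alpha}j^{\epsilon_j}$.
\item $\varphi'$ is an embedding onto a complete intersection if and only if all $\epsilon_j\ge0$. The image then has $\epsilon_j$ equations of degree $j$.
\item Suppose that $N\le2m$, or that $N=2m+1$ and all $\epsilon_j\ge0$. Then in any deformation of $\varphi$, after shrinking the base, every member that is an embedding has a complete intersection as image.
\end{enumerate}
\end{theorem}

The lower bounds come from the next lemma, whose proof adapts the double point space of \cite{Mond}.

\begin{lemma}\label{lower}
Let $R'=S[y_1,\dots,y_p]/(F_1,\dots,F_{p+r})$ be graded, finite over $S$ and of dimension $m+1$. Let $z$ be a set of $p'\ge1$ of the variables $y_l$. Suppose that at most $c'$ of the $F_i$ involve $z$, and that the matrix $\partial F/\partial z$ has rank less than $p'$ at the origin. Then $\psi:\Proj R'\to\PP^N$ satisfies $\sigma_2(\psi)\ge m+p'-c'$.
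\end{lemma}

\begin{proof}
Take $c'$ equations that include all those involving $z$. Keeping the other variables fixed, write them as a column and put $F(z')-F(z)=M\cdot(z'-z)$. Here $M$ is a $c'\times p'$ matrix of polynomials, equal to $\partial F/\partial z$ when $z'=z$. In the affine space of pairs consisting of a matrix and a vector, let
\[
Q=\{(B,v):Bv=0,\ \operatorname{rank}B<p'\}.
\]
This is the closure of $\{Bv=0,\ v\ne0\}$, so it is irreducible of codimension $c'$. Let $D\subset\Spec R'\times\mathbb A^{p'}$ be its preimage under $(M,z'-z)$. It contains the origin by hypothesis. The target is smooth and $\Spec R'$ is equidimensional, so $\dim D\ge m+1+p'-c'$.

At a point of $D$, replacing $z$ by $z'$ gives another solution of all the equations, with the same $x$. Hence $D\to\Spec R'$ has finite fibers. Moreover, either $z'\ne z$, or $z'=z$ and a vector in $\ker M$ is a nonzero tangent vector to the fiber over $x$. So the image of $D$ lies in the affine cone over $\Sigma_2(\psi)$, vertex included. The lemma follows.
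\end{proof}

\begin{proof}[Proof of Theorem~\ref{wci}]
Write $R=S[y]/(F_1^0,\dots,F_c^0)$, where $c=p+r$ and the degrees $e_i$ of the equations are the $d_i$ and the $b_l$. Let $p_a$ be the number of $a_l\ge a$, and $c_a$ the number of $e_i\ge a$. Then
\[
\epsilon_j=\#\{i:e_i=j\}-\#\{l:a_l=j\},\qquad q_a=c_a-p_a.
\]
Set $x$ and the variables of weight $<a$ equal to zero. This leaves at most $c_a$ equations in $p_a$ variables with only the trivial zero, so $q_a\ge0$.

We have $H^0(\cN_{X/V})=\bigoplus R_{e_i}$. So the map from the space of $c$-tuples $F$ of forms of degrees $e_i$ to $\cM$ is defined and smooth near $F^0$. Hence all points of $\cM$ near $[X]$ have the form $X_F=\Proj R'$, where $R'=S[y]/(F)$ is finite over $S$ and of dimension $m+1$. Being Cohen--Macaulay, $R'$ is the full section ring of $X_F$.

(1) Let $\epsilon_a<0$, and let $z$ be the variables of weight $\ge a$. There are more variables of weight $a$ than equations of degree $a$, so the corresponding columns of $\partial F/\partial z$ are dependent at the origin. Lemma~\ref{lower} gives $\sigma_2(\varphi')\ge m-q_a$.

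For the opposite inequality, consider the length two subschemes $\xi$ of the fibers of $V\to\PP^N$. Let $\mathcal Q_a$ consist of those for which $a$ is the least weight of a coordinate $y_l$ that is not constant on $\xi$. Then $\dim\mathcal Q_a\le N+p+p_a$. Fix $\xi\in\mathcal Q_a$ and such a $y_l$ of weight $a$, and assume $x_0\ne0$ on $\xi$. The monomials $x_0^e$ and $x_0^{e-a}y_l$ show that $\xi$ imposes at least one condition on forms of degree $e$, and two if $e\ge a$. So for general $F$, the set of $\xi\in\mathcal Q_a$ contained in $X_F$ is empty or has dimension at most
\begin{equation}\label{count}
N+p+p_a-c-c_a=m-q_a.
\end{equation}
If $\epsilon_a\ge0$ this set is empty, because general equations of degree $a$ express the variables of weight $a$ in terms of $x$ and the variables of lower weight. This proves (1).

(2) Let $F$ be general. Let $R^\flat$ be the $S$-algebra defined by the variables and equations of degree $<\alpha$. The remaining variables and equations are equal in number. When $x$ and the lower variables vanish, these equations have only the trivial zero. So $R'$ is free over $R^\flat$, of rank $\prod_{j\ge\alpha}j^{\epsilon_j}$. The system defining $R^\flat$ has the same numbers $q_a$ for $a<\alpha$, and they are all positive. By \eqref{count}, $\Proj R^\flat\to\PP^N$ has $\sigma_2\le m-1$. So the length of a general fiber of $\varphi'$ is the above rank.

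(3) If all $\epsilon_j\ge0$, general equations eliminate all the $y_l$, leaving $\epsilon_j$ equations of degree $j$. Conversely, the Hilbert series of $R'$ is $(1-t)^{-N-1}\prod(1-t^j)^{\epsilon_j}$, and it determines the $\epsilon_j$. For a complete intersection in $\PP^N$ they are nonnegative.

(4) Let $X_F\to\PP^N$ be an embedding, with $F$ not necessarily general. Whenever an equation contains a nonzero constant multiple of some $y_l$ as a term, eliminate both. This preserves $c-p=r$ and the $\epsilon_j$. We may thus assume $\partial F/\partial y=0$ at the origin, and we must show $p=0$.

Suppose $p\ge1$. Lemma~\ref{lower} with $z=y$ gives $\sigma_2\ge m-r$, which is impossible if $N\le2m$. If all $\epsilon_j\ge0$, some equation has degree $\min a_l$, and it involves no $y_l$. The lemma then gives $\sigma_2\ge m-r+1$, which is impossible if $N=2m+1$.
\end{proof}

\begin{example}\label{octic}
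Let $Y$ be a quadric and let $X$ be given by $y_1^2=h_1$, $y_2^2=h_2$, with $h_1,h_2$ general of degrees $4$ and $8$. Every $\pi_\nu$ has degree at least $2$, because $y_2$ does not occur in $R_2$. However, the product in \eqref{eps} is $1-t^8$, so $\varphi'$ is an embedding onto an octic hypersurface, as in \cite{CL}.
\end{example}

\section{Galois covers}\label{secgalois}

In this section $\pi$ is Galois with group $G$, and neither (S) nor (V) is assumed. The inertia groups of the components of the ramification divisor generate $G$. Indeed, the quotient of $X$ by the subgroup they generate is \'etale over $Y$ by purity, and $Y$ is simply connected.

\subsection{Small codimension}
The next proposition is a graded form of results of \cite{HE,Av}.

\begin{proposition}\label{reflection}
Suppose $G$ is generated by elements each of which fixes pointwise a reduced divisor in some $|L^j|$, $j>0$. Then $G$ is a complex reflection group and
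\[
R\cong A[y_1,\dots,y_p]/(\theta_1(y)-h_1,\dots,\theta_p(y)-h_p),
\]
where the $\theta_l$ are basic invariants of $G$ and $h_l\in A$. In particular, $\pi$ is of complete intersection type.
\end{proposition}

\begin{proof}
The group $G$ acts on $R$ with invariants $A$. Let $U\subset R_+$ be a graded $G$-stable complement of $R_+^2$, and put $P=\operatorname{Sym}U$. Then $P\to R$ is onto, so $G$ acts faithfully on $U$.

Let $\tau\in G$ fix pointwise the reduced divisor $D$ of $u\in R_j$. As $L$ is pulled back from $Y$, the element $\tau$ acts trivially on $L|_D$. Hence $(\tau-1)R\subset uR$, and $\tau-1$ has rank at most one on $R_+/R_+^2\cong U$. So $G$ is generated by pseudoreflections of $U$.

By the Chevalley--Shephard--Todd theorem, $P^G=\CC[\theta_1,\dots,\theta_p]$ with $p=\dim U$, and $P$ is free of rank $n$ over $P^G$. The $\theta_l$ may be chosen homogeneous for the grading coming from $R$. The map $P\otimes_{P^G}A\to R$ is a surjection from a free $A$-module of rank $n$ to a module of rank $n$, so it is an isomorphism.
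\end{proof}

\begin{theorem}\label{galois}
Let $\pi$ be Galois. Assume $N\le2m-2$, or $N=2m-1$ and $G$ abelian. Then $\varphi$ deforms to an embedding if and only if $R$ has the form in Proposition~\ref{reflection} and all $\epsilon_j\ge0$. In any deformation of $\varphi$, after shrinking the base, every member that is an embedding has a complete intersection as image.
\end{theorem}

\begin{proof}
By Theorem~\ref{wci} (3) and (4), it is enough to verify the hypothesis of Proposition~\ref{reflection} when $\varphi$ deforms to an embedding of some $X'$. The Barth--Larsen theorem \cite{Lar} states that the relative homotopy groups $\pi_i(\PP^N,X')$ vanish for $i\le2m-N+1$. There is a diffeomorphism $X\to X'$ preserving the hyperplane class. So $X$ is simply connected, $\Pic X$ injects into the torsion free group $H^2(X,\ZZ)$, and some $\gamma\in H_2(X,\ZZ)$ has $L\cdot\gamma=1$.

If $N\le2m-2$, then moreover $H^2(X,\ZZ)=\ZZ c_1(L)$. So every component of the ramification divisor lies in some $|L^j|$, and we are done.

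If $G$ is abelian, let $B\in|\cO_Y(b)|$ be a component of the branch divisor, and write $\pi^*B=eD$ with $D$ reduced. All components of $D$ have the same inertia group, which therefore fixes $D$ pointwise. We have $b=e(D\cdot\gamma)$, so $e$ divides $b$. As $\Pic X$ is torsion free, $D\in|L^{b/e}|$.
\end{proof}

\begin{example}\label{veronese}
Let $Z\subset\PP^N$ be a smooth variety of dimension $m$ that is not a complete intersection. Choose coordinates such that $(z_0:\dots:z_m)$ defines a finite morphism $\rho:Z\to\PP^m$. Let $\beta=(h_0:\dots:h_m:f_1:\dots:f_r)$ be an endomorphism of $\PP^N$ given by general forms of degree $d\ge2$. Pull back by $\beta$ the family of morphisms
\[
(z_0:\dots:z_m:tz_{m+1}:\dots:tz_N):Z\to\PP^N.
\]
At $t=0$ we get the cover $X=Y\times_{\PP^m}Z\to Y$. Here $X$ is smooth by Kleiman's transversality theorem and connected by the Fulton--Hansen theorem. For $t\ne0$ we get an embedding onto the preimage of a projective translate of $Z$. Since $\beta^*:S\to S$ is finite and flat, it preserves saturated ideals and their numbers of generators. So this preimage is not a complete intersection.

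For $Z$ the Grassmannian of lines of $\PP^4$ in $\PP^9$, this shows that the Galois hypothesis cannot be dropped from Theorem~\ref{galois}.

Next take $Z$ to be the image of $\PP^m$ in $\PP^{2m}$ under $u_0^2,\dots,u_m^2$ and $m$ general quadrics. This map is an embedding. Indeed, the secant variety of the Veronese variety consists of the matrices $vw^{\mathsf T}+wv^{\mathsf T}$. Those with zero diagonal have $v$ and $w$ with disjoint supports, so they form a projective set of dimension $m-1$, which $m$ general linear equations cut down to the empty set. The cover is Galois with group $(\ZZ/2)^m$. So Theorem~\ref{galois} fails for abelian covers when $N=2m$.
\end{example}

\subsection{The degree for abelian covers}
Let $G$ be abelian and write $\pi_*\cO_X=\bigoplus_\chi\cO_Y(-k_\chi)$, where $\chi$ runs over the characters of $G$. Let $\{h_i=0\}$, $1\le i\le s$, be the components of the branch divisor. Let $b_i=\deg h_i$, and let $G_i$ be the inertia group, of order $n_i$.

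\begin{theorem}\label{abelian}
Let $\lambda$ be the least integer $\ge d_r$ such that $b_i\le\lambda$ whenever some $\chi$ with $k_\chi\le\lambda$ is nontrivial on $G_i$. Then the degree of $\varphi'$ onto its image is the order of $\Gamma=\bigcap_{k_\chi\le\lambda}\ker\chi$.
\end{theorem}

\begin{proof}
Let $K$ be the kernel of the surjection $\bigoplus G_i\to G$. Take variables $u_i$ of weight $b_i/n_i$. The structure theorem for abelian covers \cite[Theorem 2.1]{Pa} says that, for a suitable faithful action of each $G_i$ on $\CC u_i$,
\[
R=S[u]^K/(f_1,\dots,f_r,\ u_1^{n_1}-h_1,\dots,u_s^{n_s}-h_s).
\]
Each invariant monomial is a monomial in the $u_i^{n_i}$ times one of the basis elements $z_\chi$. The monomial $z_\chi$ has degree $k_\chi$, and it involves $u_i$ exactly when $\chi$ is nontrivial on $G_i$.

We claim that $\varphi'$ is given by $r+s$ general equations in $S[u]^K$ of the same degrees. Let $W\to\PP^N$ be the bundle with fiber $\mathbb A^s/K$ defined by $S[u]^K$. Since $X$ is a smooth complete intersection in $W$, the variety $W$ is smooth along $X$. As $K$ has no pseudoreflections, it acts freely over $X$. So $T_{W/\PP^N}|_X$ is the sheaf associated to the $K$-invariants of a free module over $A[u]/(u_i^{n_i}-h_i)$. These invariants are a free $A$-module, so $H^1(T_{W/\PP^N}|_X)=0$. Hence $H^0(\cN_{X/W})\to H^0(\cN_\varphi)$ is onto, where $\cN_\varphi=\varphi^*T_{\PP^N}/T_X$. Thus the family obtained by varying the equations has surjective characteristic map. By \cite[Theorem 2.1]{Hor} it is complete, which proves the claim.

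A general fiber of $\varphi'$ is reduced and lies in the chart $x_0=1$, $u_1\cdots u_s\ne0$. Let $\rho_a$ be the rank of the set of exponents of the invariant monomials of degree $<a$. Consider the triples $(x,u,u')$, with $u,u'$ in the torus, for which $a$ is the least degree of an invariant monomial separating $u$ and $u'$. They form a set of dimension at most $N+2s-\rho_a$. As in \eqref{count}, those that solve the general equations form a set that is empty or has dimension at most $m-q'_a$, where
\[
q'_a=\#\{j:d_j\ge a\}+\big(\rho_a-\#\{i:b_i<a\}\big).
\]
Both summands are nonnegative. The second vanishes exactly when the invariant monomials of degree $<a$ involve only those $u_i$ with $b_i<a$. So $q'_a>0$ for $a\le\lambda$. Therefore all points of a general fiber agree on the invariant monomials of degree $\le\lambda$.

Fix a point $(x,u)$ over a general fiber, and let $I=\{i:b_i\le\lambda\}$. Note that $G_i\subset\Gamma$ for $i\notin I$. The points $u'\in\mathbb A^s$ that agree with $u$ on those monomials form a union of affine spaces with coordinates $u_i'$, $i\notin I$. There is one for each element of the kernel of the surjection $\bigoplus_{i\in I}G_i\to G/\Gamma$. On each of them the equations of degree $\le\lambda$ vanish identically. The leading forms of the other equations have only the trivial zero, as is the case for $X$. By the weighted B\'ezout theorem these equations have $\prod_{i\notin I}n_i$ solutions. In total there are $\prod n_i/|G/\Gamma|=|K||\Gamma|$ solutions, forming $|\Gamma|$ free orbits of $K$.
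\end{proof}

\section{Deforming cyclic and dihedral covers}\label{secapp}

A simple cyclic cover is given by $y^n=h$. A simple dihedral cover \cite{CP} is given by $y_1y_2=h_1$, $y_1^{n/2}+y_2^{n/2}=h_2$. So there are $p=1$, respectively $p=2$, variables, all of one weight $k$, and $p$ equations of larger degree. Theorem~\ref{wci} reads as follows.

\begin{corollary}\label{cyclic}
Let $\pi$ be simple cyclic or simple dihedral. If $k$ occurs at least $p$ times among the $d_i$, then $\varphi'$ is an embedding onto a complete intersection. Otherwise let $q=\#\{i:d_i\ge k\}$. Then:
\begin{enumerate}
\item if $q=0$, then $\varphi'$ has degree $n$;
\item if $1\le q\le m$, then $\varphi'$ is birational and $\sigma_2(\varphi')=m-q$;
\item if $q\ge m+1$, then $\varphi'$ is an embedding whose image is not a complete intersection.
\end{enumerate}
\end{corollary}

\begin{remark}\label{optimal}
For these covers the bound in Theorem~\ref{main} (1) is an equality. Take $k\ge3$, let $q$ of the $d_i$ be as large as we like, and let the others equal $2$. The cases $q=0$ and $q=m$ show that the numbers $1$ and $m+1$ cannot be lowered, for any $m$ and $n$.
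\end{remark}

For instance, $m=3$, $k=2$ and multidegree $(3,3,3,3)$ give, for every $n$, a linearly normal threefold of degree $81n$ in $\PP^7$ that is not a complete intersection. For $n=4$, the smallest threefold in \cite[Example 7.5]{BGMR} has degree $186624$ and lies in $\PP^9$.

Question 12.1 of \cite{BGMR} asks whether, for iterated cyclic covers satisfying (a), every one--parameter smoothing of the ropes is a complete intersection. Question 12.2 asks whether simple dihedral covers satisfying (a) give non--complete intersections. The next corollary and example answer both.

\begin{corollary}
Let $\pi$ be of complete intersection type and satisfy {\rm(a)}. Then the image of $\varphi'$ is a complete intersection. If $N\le2m+1$, so is the image of the general member of every deformation of $\varphi$ to an embedding.
\end{corollary}

\begin{proof}
After eliminating variables that occur linearly in the $g_l$, the $y_l$ are linearly independent in $R/A_+R$. So $(a_l)$ is a sublist of $(k_j)$, hence of $(d_i)$, and all $\epsilon_j\ge0$. Apply Theorem~\ref{wci} (3) and (4).
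\end{proof}

\begin{example}
The bound $N\le2m+1$ is sharp. Let $N\ge2m+2$, let $Y$ have multidegree $(2,3,\dots,3)$, and let $X$ be the double cover $y^2=h$ with $\deg y=2$. Then (a) holds. Choose linear forms $\ell_2,\dots,\ell_r$ with no common zero on $Y$, and consider the family
\[
f_1=0,\qquad f_i=t\ell_iy\quad(2\le i\le r),\qquad y^2=h.
\]
Its normal part is a surjection $\cN^*\to\cE$, which defines an embedded ribbon. The general member is an embedding by Proposition~\ref{cone}. Its section ring still needs the generator $y$, so its image is not projectively normal, and hence is not a complete intersection.
\end{example}

\begin{example}
Question 12.3 of \cite{BGMR} asks whether $\varphi'$ is an embedding for the cyclic covers with $n=4$, $k=2$ and multidegree $(2,6,6)$. It is, and the image is a complete intersection of multidegree $(6,6,8)$. Thus, contrary to what is stated in \cite[Example 8.4]{BGMR}, there is no conflict with Hartshorne's conjecture. Corollary~\ref{cyclic} decides the same question for every simple cyclic cover.
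\end{example}

\section{Open questions and final remarks}\label{secopen}

Our results fall short of a complete answer at three points.

\begin{question}
Does Theorem~\ref{iff} (2) hold under (V) alone? We use (V$^+$) only to extend the cover and its deformations to $\PP^N$.
\end{question}

\begin{question}
Does Theorem~\ref{galois} hold for non--abelian groups when $N=2m-1$? By Example~\ref{veronese}, this is the only possible extension of its range.
\end{question}

\begin{question}
If (S) holds and $m\ge2n-1$, is $\pi$ of complete intersection type? This would settle Hartshorne's conjecture for the varieties obtained from non--Galois covers in \cite[Theorem 3.7]{BGMR}. It is an analogue for covers of the Barth--Ionescu conjecture, of which a proof is given in \cite{Fed}. With no restriction on the cover, Example~\ref{veronese} shows that the problem is equivalent to Hartshorne's conjecture itself.
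\end{question}

\end{document}
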